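\documentclass[reqno,10pt]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{enumerate}
\usepackage[bookmarksnumbered,colorlinks]{hyperref}

\newcommand{\df}{{\rm d}}
\newcommand{\R}{\mathds R}
\newcommand{\Z}{\mathds Z}
\newcommand{\E}{\mathds E}
\newcommand{\Sph}{\mathds S}
\newcommand{\Conf}{{\rm Conf}}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\CTF}{{\rm CTF}}
\newcommand{\Ort}{{\rm O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Conformal groups of spacetimes without observer horizons]{Conformal groups of spacetimes without observer horizons with applications to Fermat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

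\begin{document}

\begin{abstract}
We prove that a causal spacetime without observer horizons has an essential conformal group if and only if it is conformal to the Einstein static universe, as conjectured by Garc\'ia-Heveling and Zeghib. If only future horizons are excluded, the conclusion still holds near future infinity, but the spacetime need not be conformally flat. As an application, we show that the Einstein static universe is the only spatially compact conformastationary spacetime of dimension at least three whose group of time-orientation preserving conformal maps is not the product of the time translations and the isometry group of a suitable Fermat metric.
\end{abstract}

\maketitle

\section{Introduction}

A group of conformal maps is \emph{essential} if it preserves no metric in the conformal class. By the theorem of Ferrand and Obata \cite{Fer96,Oba71}, a Riemannian manifold with essential conformal group is conformal to the round sphere or to the Euclidean space. In Lorentzian signature there are essential examples which are not conformally flat \cite{Ale85}, so that a global hypothesis is needed. The most studied one is compactness, under which conformal flatness is conjectured and has been proved in several real-analytic cases (see \cite{DFMPZ,FrMe,MePe}). Compact spacetimes are never causal, however, and in General Relativity it is more natural to impose conditions on the causal structure.

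One such setting was considered by Javaloyes, Lichtenfelz and Piccione \cite{JLP}. A distinguishing spacetime with a complete timelike conformal field $K$ splits as $S\times\R$, and $S$ carries a Randers metric $F^K$, the Fermat metric. They proved that a conformal map $\psi$ induces an almost isometry from $F^K$ to $F^{\psi_*K}$, and that the conformal maps \emph{preserving $K$}, modulo the flow $\mathcal K$ of $K$, form a group isomorphic to the group of almost isometries of $F^K$ \cite[Theorem 4.3 and Proposition 4.7]{JLP}. Their description of the full conformal group involves the orbit of $K$, which is left undetermined. For instance, when $S$ is compact, they show that $\Conf(M,g)/\mathcal K$ is compact exactly when this orbit is \cite[Corollary 4.13]{JLP}.

Spatially compact conformastationary spacetimes belong to the much larger class of causal spacetimes \emph{without observer horizons}, in which the past and the future of every inextendible causal curve are the whole spacetime. Garc\'ia-Heveling and Zeghib proved that the time-orientation preserving isometries of such a spacetime act properly \cite{GZ1}. They then conjectured that the conformal group is essential only for the Einstein static universe $\E=\Sph^{n-1}\times\R$ \cite[Conjecture 1.3]{GZ2}. In support of this, they showed that essentiality is equivalent to non-properness, and they settled the case of conformally flat spacetimes with finite fundamental group which admit an essential transformation. Our main goal is to prove this conjecture in every dimension, with no further hypothesis, and to deduce from it the full conformal group in the setting of \cite{JLP} with $S$ compact.

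The paper is organized as follows. In Section~\ref{sec:seq} we study sequences of conformal maps which do not push a given compact set off itself. Causality bounds their differentials in the mean, and this yields, in every open set far enough in the future, points where the differentials converge. The limit is singular if the sequence has no convergent subsequence (Lemma~\ref{lem:jet}).

In Section~\ref{sec:light} we restrict such a sequence to lightlike geodesics. It acts on them by projective maps, which either converge or degenerate. In the second case, the geodesics involved are projectively complete and the Weyl tensor has no tidal part along them (Lemma~\ref{lem:dich}). From this we obtain conformal flatness (Proposition~\ref{prop:flat}). Frances \cite{Fra12} proved that a degenerate uniform limit of Lorentzian conformal maps is either constant, in which case the domain is conformally flat, or a submersion onto a lightlike geodesic, in which case it is locally conformally Ricci-flat. The same two cases appear here. The new point is that the absence of horizons forces flatness in the second case as well.

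Section~\ref{sec:main} contains the proof of the conjecture (Theorem~\ref{thm:main}, and Proposition~\ref{prop:dim2} for surfaces). It is deduced from Theorem~\ref{thm:onesided}, where only future horizons are excluded and the conclusion is that the far future of the spacetime is that of $\E$. Example~\ref{ex:sharp} shows that the rest of the spacetime need not be conformally flat. Hence the conjecture is false if horizons are excluded on one side only, and a fortiori for globally hyperbolic spacetimes with compact Cauchy hypersurfaces.

Finally, in Section~\ref{sec:stat} we return to conformastationary spacetimes with compact $S$. Unless the spacetime is conformal to $\E$, a single Fermat metric $F_0$ accounts for all the time-orientation preserving conformal maps, which form the group $\Iso(S,F_0)\times\R$ (Theorem~\ref{thm:fermat}). In particular, $\E$ is the only case in which $\Conf(M,g)/\mathcal K$ is not compact (Corollary~\ref{cor:compact}).

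\section{Observer horizons and sequences of conformal maps}\label{sec:seq}

A spacetime $(M,g)$ is a smooth, connected, time-oriented Lorentzian manifold; see \cite{ONe83} for the basic notions. Its dimension is $n\geq3$, except in Proposition~\ref{prop:dim2}. We denote by $\Conf(M,g)$ the Lie group of conformal diffeomorphisms, and by $\Conf^+(M,g)$ the subgroup, of index at most two, of those preserving the time orientation. We will use two standard facts.
\begin{itemize}
\item[(F1)] If $\psi_k\in\Conf(M,g)$, $p_k\to p$, and the $2$-jets of $\psi_k$ at $p_k$ converge to an invertible $2$-jet, then $(\psi_k)$ has a convergent subsequence. Indeed, $\Conf(M,g)$ acts properly on the bundle of conformal $2$-frames, being the automorphism group of its Cartan parallelism \cite[Chapters I and IV]{Kob72}.
\item[(F2)] If $\Conf(M,g)$ acts properly on $M$, then it is not essential. Indeed, it preserves a Riemannian metric \cite{Pal61}, and hence the metric conformal to $g$ which has the same volume density.
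\end{itemize}

\begin{defi}[\cite{GZ1}]
A spacetime has \emph{no future observer horizons} (NFOH) if $I^-(\gamma)=M$ for every future-inextendible causal curve $\gamma$. It has \emph{no observer horizons} (NOH) if this holds for both time orientations.
\end{defi}

In this section and the next, $(M,g)$ is causal and satisfies NFOH. Then it is globally hyperbolic with compact Cauchy hypersurfaces \cite[Proposition 2.7]{GZ1}. We fix a Cauchy temporal function $t$ and the corresponding orthogonal splitting $M=S\times\R$, in which $\partial_t$ is future timelike \cite{BeSa05}. By \cite[Lemma 2.9]{GZ1}, for every $c\in\R$ there is $T(c)>c$ such that
\begin{equation}\label{eq:T}
t(p)\leq c\quad\text{and}\quad t(q)\geq T(c)\quad\Longrightarrow\quad p\ll q.
\end{equation}
For $c\in[-\infty,\infty)$ we write $M_c=\{t>c\}$, so that $M_{-\infty}=M$.

\begin{defi}
A sequence $(\psi_k)$ in $\Conf^+(M,g)$ is \emph{returning} if there is a compact set $C\subset M$ with $\psi_k(C)\cap C\neq\emptyset$ for all $k$.
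\end{defi}

The inverses of a returning sequence form a returning sequence. The action of $\Conf(M,g)$ is non-proper if and only if there is a returning sequence without convergent subsequences. The next lemma is an analogue for sequences of the description of non-escaping maps in \cite[Theorem 1.1]{GZ2}.

\begin{lemma}\label{lem:bounded}
Let $(\psi_k)$ be a returning sequence.
\begin{enumerate}[(i)]
\item For every $c\in\R$ there is $c'\in[c,\infty)$ such that, for all $k$, we have $t\circ\psi_k^{\pm1}\leq c'$ on $\{t\leq c\}$, and hence $\psi_k^{\pm1}(M_{c'})\subset M_c$.
\item There is $a\in[-\infty,\infty)$ such that the functions $t\circ\psi_k^{\pm1}$ are uniformly bounded on each compact subset of $M_a$. Under NOH one can take $a=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $p_k\in C$ with $\psi_k(p_k)\in C$, and put $c_0=\max_C t$. It suffices to bound $t\circ\psi_k$, since the inverses are treated in the same way.

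Given $p\in M$, take $p^*\neq p$ in the same level set of $t$. As the causal relation is closed, $p$ has an open neighborhood $U_p$ no point of which is causally related to $p^*$. The images under $\psi_k$ of two unrelated points are unrelated. Applying \eqref{eq:T} twice, we see that if $t\circ\psi_k\leq d$ at some point of $U_p$, then $t\circ\psi_k\leq T(T(d))$ on all of $U_p$.

Now take a slab $S\times[c_1,c_2]$ containing $C$, with $c_2\geq c$, and cover it by $N$ of the sets $U_p$. The slab is connected. Starting from $p_k$ and passing through overlapping sets, we obtain $t\circ\psi_k\leq T^{2N}(c_0)$ on the slab, where $T^{2N}$ denotes the iterate. Since $t\circ\psi_k$ increases along $\partial_t$, this proves (i).

For (ii), let $a=T(c_0)$. Every $q\in M_a$ lies in $I^+(p_k)$, so $t(\psi_k(q))>\min_C t$, and (i) gives the upper bound. Under NOH, the time dual of (i) gives a lower bound on every compact subset of $M$.
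\end{proof}

Whenever a returning sequence is given, $a$ will denote a value as in (ii). The points in the following lemma are selected by penalized minimization, in the spirit of Ekeland's variational principle.

\begin{lemma}\label{lem:jet}
Let $(\psi_k)$ be a returning sequence and $U\subset M_a$ a non-empty open set. After passing to a subsequence, there are points $p_k\to p\in U$ such that $\psi_k(p_k)$ converges to a point $q$ and $A_k=\df\psi_k(p_k)$ converges to a linear map $A:T_pM\to T_qM$. They can be chosen so that, if $A$ is invertible, then $(\psi_k)$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Put $Z=\partial_t$ and $f_k=Z(t\circ\psi_k)>0$. Let $B$ be an open coordinate ball with compact closure in $U$, and let $\rho:B\to[0,\infty)$ be smooth and proper. The integrals of $f_k$ over a fixed segment $\{x\}\times[s_0,s_1]\subset B$ are bounded, by Lemma~\ref{lem:bounded}. Hence the minima of $f_k+\rho$ over $B$, which are attained at points $p_k$, are bounded. It follows that the $p_k$ stay in a compact subset of $B$, and that $f_k(p_k)$ and $\df f_k(p_k)=-\df\rho(p_k)$ are bounded. The points $\psi_k(p_k)$ also stay in a compact set.

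Fix an auxiliary Riemannian norm, and $\varepsilon>0$ such that $Z\pm v$ are future causal whenever $v$ is tangent at a point of $\overline B$ and $|v|\leq\varepsilon$. For such $v$ at $p_k$, the vectors $A_k(Z\pm v)$ are future causal, and the values of $\df t$ on them add up to $2f_k(p_k)$. Future causal vectors over a compact set on which $\df t$ is bounded form a bounded set. Therefore $(A_k)$ is bounded, and we can pass to the required subsequence.

Assume that $A$ is invertible, and write $\psi_k^*g=e^{2u_k}g$. Since $\psi_k$ carries the Levi-Civita connection of $e^{2u_k}g$ to that of $g$,
\begin{equation}\label{eq:hess}
(\nabla_X\df\psi_k)(Y)=\df\psi_k\big(\df u_k(X)Y+\df u_k(Y)X-g(X,Y)\nabla u_k\big).
\end{equation}
By (F1), it is enough to bound $\xi_k=\nabla u_k(p_k)$. Let $\nu_k$ be the gradient of $t\circ\psi_k$ at $p_k$. Differentiating $f_k=\df t(\df\psi_k(Z))$ at $p_k$ gives
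\[
\df f_k(X)=\nabla^2t(A_kX,A_kZ)+\df t(A_k\nabla_XZ)+g(X,L_k\xi_k),
\]
where
\[
L_k\xi=g(\nu_k,Z)\xi+g(\xi,Z)\nu_k-g(\nu_k,\xi)Z.
\]
Thus $L_k\xi_k$ is bounded. As $A$ is a conformal isomorphism, $\nu_k$ converges to a timelike vector $\nu$, and $L_k$ converges to the corresponding operator $L$. It remains to see that $L$ is injective. Suppose that $L\xi=0$. Pairing with $\nu$ gives $g(\xi,Z)g(\nu,\nu)=0$, so $g(\xi,Z)=0$. Pairing with $Z$ then gives $g(\nu,\xi)=0$. Hence $g(\nu,Z)\xi=0$, and $\xi=0$ because $\nu$ and $Z$ are timelike.
\end{proof}

\section{Conformal maps and lightlike geodesics}\label{sec:light}

Let $\mathcal L$ be the bundle of lightlike vectors $\ell$ with $\df t(\ell)=1$. All lightlike geodesics will be inextendible and parametrized by $t$, so that they are curves $\sigma:\R\to M$ with $t(\sigma(s))=s$. Their velocities are integral curves of a smooth vector field on $\mathcal L$, and we denote by $\sigma_\ell$ the one with velocity $\ell$. We write $\sigma_k\to\sigma$ for smooth convergence on compact intervals. If $\ell_k\to\ell$, then $\sigma_{\ell_k}\to\sigma_\ell$. Since $S$ is compact, every sequence of lightlike geodesics has a convergent subsequence.

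If $\psi\in\Conf^+(M,g)$ and $\sigma$ is a lightlike geodesic, then
\begin{equation}\label{eq:h}
\psi\circ\sigma=\gamma\circ h
\end{equation}
for a lightlike geodesic $\gamma$ and an increasing diffeomorphism $h$ of $\R$.

\subsection{Two conformal invariants}
The first invariant is the classical projective structure of a lightlike geodesic, which was used by Markowitz \cite{Mar81} to define a conformally invariant pseudodistance. Let $\lambda$ be an affine parameter of $\sigma$, let $\{\cdot,\cdot\}$ denote the Schwarzian derivative, and put
\[
Q_\sigma(s)=\tfrac{2}{n-2}\,{\rm Ric}(\sigma'(s),\sigma'(s))+\{\lambda,s\}.
\]
This is a smooth function of $\sigma'(s)\in\mathcal L$. For the metric $e^{2u}g$, an affine parameter is given by $\df\hat\lambda=e^{2u}\df\lambda$. With dots for derivatives in $\lambda$, we have $\{\hat\lambda,\lambda\}=2(\ddot u-\dot u^2)$, while ${\rm Ric}(\dot\sigma,\dot\sigma)$ changes by $-(n-2)(\ddot u-\dot u^2)$. By the chain rule for the Schwarzian, $Q_\sigma$ is conformally invariant, and \eqref{eq:h} implies
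\begin{equation}\label{eq:Q}
Q_\sigma=(h')^2\,Q_\gamma\circ h+\{h,s\}.
\end{equation}

Let $Y_\sigma:\R\to\R^2$ solve $Y''+\frac12Q_\sigma Y=0$ with $Y(0)=(1,0)$ and $Y'(0)=(0,1)$. Let $\theta_\sigma$ be the continuous argument of $Y_\sigma$ with $\theta_\sigma(0)=0$. Then $\theta_\sigma'=|Y_\sigma|^{-2}>0$, and $\theta_{\sigma_k}\to\theta_\sigma$ smoothly on compact intervals when $\sigma_k\to\sigma$. We say that $\sigma$ is \emph{projectively complete} (to the future) if $\theta_\sigma(s)\to+\infty$ as $s\to+\infty$.

By \eqref{eq:Q}, the curve $(h')^{-1/2}\,Y_\gamma\circ h$ solves the same equation as $Y_\sigma$. Both have Wronskian $1$, so it equals $BY_\sigma$ for some $B\in{\rm SL}(2,\R)$. Let $r\in(0,1]$ be the ratio of the singular values of $B$. Taking arguments in the singular value decomposition of $B$, we get
\begin{equation}\label{eq:theta}
\theta_\gamma(h(s))=\beta+m_r\big(\theta_\sigma(s)-\alpha\big)
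\end{equation}
for some $\alpha\in[0,2\pi]$ and $\beta\in\R$. Here $m_r$ is the diffeomorphism of $\R$ with $m_r(0)=0$ and $\tan m_r(\theta)=r\tan\theta$. It satisfies
\begin{equation}\label{eq:m}
|m_r(\theta)-\theta|<\frac\pi2,\qquad m_r'(\theta)=\frac{r}{\cos^2\theta+r^2\sin^2\theta}.
\end{equation}
Replacing $(\psi,\sigma,\gamma)$ by $(\psi^{-1},\gamma,\sigma)$ replaces $B$ by $B^{-1}$ and does not change $r$. The derivation of \eqref{eq:theta} also applies to local conformal maps between different spacetimes.

The second invariant comes from the Weyl tensor $W$, taken of type $(1,3)$, which is zero if $n=3$. For a lightlike vector $\ell$, let $w(\ell)$ be the trace of the square of the endomorphism $v\mapsto W(v,\ell)\ell$. The function $w$ is homogeneous of degree four and invariant under conformal maps, so \eqref{eq:h} implies
\begin{equation}\label{eq:w}
w(\sigma'(s))=h'(s)^4\,w\big(\gamma'(h(s))\big).
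\end{equation}
We include a proof of the following well-known algebraic fact.

\begin{lemma}\label{lem:weyl}
If $w(\ell)=0$ for every lightlike $\ell\in T_pM$, then $W_p=0$.
\end{lemma}

\begin{proof}
The endomorphism $W(\cdot,\ell)\ell$ kills $\ell$ and takes values in $\ell^\perp$. Hence $w(\ell)$ is the trace of the square of the self-adjoint map that it induces on the Euclidean space $\ell^\perp/\R\ell$. Writing $\kappa(v,z)=g(W(v,z)z,v)$, we deduce that $\kappa(v,\ell)=0$ whenever $v\perp\ell$.

Let $e_0,\dots,e_{n-1}$ be an orthonormal basis with $e_0$ timelike. Taking $v=e_1$ and $\ell=e_0\pm e_i$ gives $\kappa(e_1,e_i)=-\kappa(e_1,e_0)$ for $i\geq2$. As $W$ is trace-free, $\kappa(e_1,e_0)=\sum_{i\geq2}\kappa(e_1,e_i)$, and therefore $\kappa(e_1,e_0)=0$. So the polynomial $\kappa$ vanishes on the open set of pairs spanning a timelike plane. Then it vanishes identically, and $W_p=0$.
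\end{proof}

\subsection{Degenerating sequences}
Fix a returning sequence $(\psi_k)$ and the value $a$ of Lemma~\ref{lem:bounded}. Let us call a lightlike geodesic $\sigma$ \emph{round} if it is projectively complete and $w(\sigma'(s))=0$ for all real $s\geq a$.

\begin{lemma}\label{lem:dich}
Suppose that $\psi_k\circ\sigma_k=\gamma_k\circ h_k$, with $\sigma_k\to\sigma$ and $\gamma_k\to\gamma$. After passing to a subsequence, one of the following holds:
\begin{enumerate}[(i)]
\item $h_k$ converges in $C^1$ on compact subsets of $(a,\infty)$ to a function with positive derivative, and $\sigma$ is projectively complete if and only if $\gamma$ is;
\item both $\sigma$ and $\gamma$ are round.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h_k=t\circ\psi_k\circ\sigma_k$. By Lemma~\ref{lem:bounded}, the $h_k$ are uniformly bounded on compact subsets of $(a,\infty)$, and
\begin{equation}\label{eq:unif}
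h_k(s)\to+\infty\quad\text{as }s\to+\infty,\quad\text{uniformly in }k.
\end{equation}
Let $r_k,\alpha_k,\beta_k$ be the parameters in \eqref{eq:theta}. Evaluating at a fixed $s>a$ and using \eqref{eq:m}, we see that $(\beta_k)$ is bounded. So we may assume that $(r_k,\alpha_k,\beta_k)\to(r,\alpha,\beta)$, with $r\in[0,1]$.

Suppose that $r>0$. Then the right-hand sides of \eqref{eq:theta} converge smoothly on compact intervals. Since the $h_k$ are locally bounded and $\theta_\gamma'>0$, they converge in $C^1$ on compact subsets of $(a,\infty)$ to a function $h$. This function satisfies \eqref{eq:theta} with the limit parameters, so $h'>0$. By \eqref{eq:unif}, $h(s)\to+\infty$ as $s\to+\infty$. Thus $\theta_\sigma$ is bounded above if and only if $\theta_\gamma$ is, and (i) holds.

Suppose that $r=0$, and consider the closed discrete set $\Delta=\theta_\sigma^{-1}(\alpha+\frac\pi2+\pi\Z)$. Differentiating \eqref{eq:theta} and using \eqref{eq:m}, we find that $h_k'\to0$ uniformly on compact subsets of $(a,\infty)\setminus\Delta$. By \eqref{eq:w}, $w(\sigma')$ vanishes on this set, and hence on its closure.

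If $\theta_\sigma$ were bounded above, some half-line $[s_0,\infty)$ with $s_0>a$ would miss $\Delta$. Then $h_k(s)-h_k(s_0)\to0$ for every $s>s_0$. Since $h_k(s_0)$ is bounded, this contradicts \eqref{eq:unif}. So $\sigma$ is round. The inverse sequence is returning, with the same value $a$ and the same ratios $r_k$, so $\gamma$ is round as well.
\end{proof}

\begin{prop}\label{prop:flat}
Let $(\psi_k)$ be a returning sequence without convergent subsequences. Choose $b\in[a,\infty)$ with $\psi_k(M_b)\subset M_a$ for all $k$, taking $b=-\infty$ if $a=-\infty$. Then $M_b$ is conformally flat, and it contains a point through which every lightlike geodesic is projectively complete.
\end{prop}

\begin{proof}
Let $U\subset M_b$ be open and non-empty, and take $p_k,p,q,A_k,A$ as in Lemma~\ref{lem:jet}. Then $t(p)>a$, $t(q)\geq a$, and $A$ is singular. We claim that
\begin{equation}\label{eq:claim}
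\sigma_\ell\text{ is projectively complete and }w(\ell)=0\quad\text{for every }\ell\in\mathcal L_p.
\end{equation}

With adjoints taken with respect to $g$, both $A_k^*A_k$ and $A_kA_k^*$ are the same positive multiple of the identity. As $A$ is singular, the limit gives $A^*A=0$ and $AA^*=0$. The images of $A$ and $A^*$ are therefore totally isotropic. So either $A=0$, or
\[
{\rm im}\,A=\R e\quad\text{and}\quad\ker A=\ell_0^\perp\qquad\text{for some }e\in\mathcal L_q,\ \ell_0\in\mathcal L_p.
\]

Let us first make an observation. Suppose that $k_j\to\infty$ and that vectors $v_j\in\mathcal L_{p_{k_j}}$ converge to some $\ell\in\mathcal L_p$ with $A\ell=0$. Write $\psi_{k_j}\circ\sigma_{v_j}=\gamma_j\circ h_j$, and pass to a subsequence so that $\gamma_j\to\gamma$. Then
\[
h_j'(t(p_{k_j}))=\df t(A_{k_j}v_j)\longrightarrow0.
\]
This excludes case (i) of Lemma~\ref{lem:dich}, so \emph{both $\sigma_\ell$ and $\gamma$ are round}. In particular, \eqref{eq:claim} holds if $A=0$, and it holds for $\ell=\ell_0$ if $A\neq0$.

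Assume now that $A\neq0$. Let $\ell\in\mathcal L_p\setminus\{\ell_0\}$, and choose $\ell_k\in\mathcal L_{p_k}$ converging to $\ell$. Since $\ell\notin\ell_0^\perp$, the vector $A\ell$ is a positive multiple of $e$, and so
\begin{equation}\label{eq:dir}
A_k\ell_k/\df t(A_k\ell_k)\longrightarrow e.
\end{equation}
The sphere $\mathcal L_p$ has dimension $n-2\geq1$, so $\ell_0$ is a limit of such vectors $\ell$. By a diagonal choice, there are $k_j\to\infty$ and $v_j\in\mathcal L_{p_{k_j}}$ with
\[
v_j\longrightarrow\ell_0\quad\text{and}\quad A_{k_j}v_j/\df t(A_{k_j}v_j)\longrightarrow e.
\]
For this choice $\gamma_j\to\sigma_e$, and the observation shows that $\sigma_e$ is round. In particular $w(e)=0$, because $t(q)\geq a$.

We return to a fixed $\ell\neq\ell_0$. By \eqref{eq:dir}, the images of $\sigma_{\ell_k}$ under $\psi_k$ converge to $\sigma_e$. In either case of Lemma~\ref{lem:dich}, $\sigma_\ell$ is projectively complete. Moreover,
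\[
w(\ell)=\lim w(\ell_k)=\lim w(A_k\ell_k)=w(A\ell)=0.
\]
This proves \eqref{eq:claim}.

By Lemma~\ref{lem:weyl}, $W_p=0$. If $n=3$, the Cotton tensor $\mathcal C$, of type $(0,3)$, is conformally invariant, so $\mathcal C_p$ is the pullback of $\mathcal C_q$ by $A$. Since $\mathcal C$ is skew-symmetric in two of its arguments and $A$ has rank at most one, $\mathcal C_p=0$. As $U$ was arbitrary, the Weyl tensor, or the Cotton tensor if $n=3$, vanishes on a dense subset of $M_b$, and hence on $M_b$. The Weyl--Schouten theorem gives conformal flatness.
\end{proof}

\section{Essential conformal groups}\label{sec:main}

The Einstein static universe is $\E=\Sph^{n-1}\times\R$ with the metric $g_\E=g_{\Sph}-\df\tau^2$, where $g_\Sph$ is the round metric. We recall some of its properties (see \cite{Bar16,GZ2}). By Liouville's theorem, a conformal diffeomorphism between connected open subsets of $\E$ extends uniquely to $\E$. Consequently, every simply connected conformally flat spacetime has a \emph{developing map}, that is, a conformal local diffeomorphism into $\E$ preserving the time orientation.

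The quotient $\Sph^{n-1}\times\R/2\pi\Z$ is the space of lightlike rays of $\R^{2,n}=\R^{2,0}\oplus\R^{0,n}$. This gives a surjective homomorphism $\Conf(\E)\to\Ort(2,n)$, whose kernel consists of the time translations by $2\pi\Z$. The preimage of the maximal compact subgroup $\Ort(2)\times\Ort(n)$ consists of the isometries $(x,\tau)\mapsto(Bx,\pm\tau+c)$, with $B\in\Ort(n)$.

Let $\chi$ be the distance to the north pole of $\Sph^{n-1}$. The vector field
\begin{equation}\label{eq:dil}
\sin\tau\cos\chi\,\partial_\tau+\cos\tau\sin\chi\,\partial_\chi
\end{equation}
generates a conformal flow $\delta_s$ of $\E$. This flow fixes the point $\chi=0$, $\tau=\pi$, where its differential is $e^{-s}{\rm Id}$. Hence it is essential.

\subsection{Characterization of the Einstein static universe}
We keep the notation of Section~\ref{sec:seq}, and denote by $\widetilde M_b=\widetilde S\times(b,\infty)$ the universal cover of $M_b$. The next lemma is close to a theorem of Rossi Salvemini \cite[Theorem 1.9]{Ros13} on maximal conformally flat spacetimes with conjugate points. We give a direct proof, which does not need maximality.

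\begin{lemma}\label{lem:dev}
Suppose that $M_b$ is conformally flat and that every lightlike geodesic through some point $p\in M_b$ is projectively complete. Then $\widetilde S$ is diffeomorphic to $\Sph^{n-1}$, and any developing map $D:\widetilde M_b\to\E$ is injective. The image of $D$ meets each line $\{x\}\times\R$ in an interval, and contains $\{\tau\geq\tau_1\}$ for some $\tau_1$.
\end{lemma}

\begin{proof}
Lift $p$ to $\tilde p$, and write $D(\tilde p)=(x_0,\tau_0)$. The lightlike geodesics of $\E$, parametrized by $\tau$, have $Q=2$ and $\theta=\tau$. By \eqref{eq:theta} and projective completeness, $\tau\circ D$ tends to $+\infty$ along every future lightlike geodesic from $\tilde p$. In other words, for each unit vector $v\in T_{x_0}\Sph^{n-1}$, the ray
\begin{equation}\label{eq:ray}
s\longmapsto\big(\exp_{x_0}(sv),\tau_0+s\big),\qquad s\geq0,
\end{equation}
has a lift $j(v,s)$ through $D$ starting at $\tilde p$. The map $j$ is continuous. The points $j(v,\pi)$ all lie in the discrete fiber over $(-x_0,\tau_0+\pi)$. As $\Sph^{n-2}$ is connected, they coincide. Therefore the restriction of $j$ to $0\leq s\leq\pi$ defines a continuous map $j_0:\Sph^{n-1}\to\widetilde M_b$ with ${\rm pr}\circ D\circ j_0={\rm id}$, where ${\rm pr}:\E\to\Sph^{n-1}$ is the projection.

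Fix a Cauchy hypersurface $\Sigma=\widetilde S\times\{c\}$ of $\widetilde M_b$. Each maximal integral curve of the timelike field $D^*\partial_\tau$ meets $\Sigma$ exactly once, which gives a continuous retraction $\varrho:\widetilde M_b\to\Sigma$ \cite[Proposition 14.31]{ONe83}. The map $\bar D={\rm pr}\circ D|_\Sigma$ is a local diffeomorphism, and $\bar D\circ\varrho={\rm pr}\circ D$. So $\varrho\circ j_0$ is a continuous section of $\bar D$. Its image is open and compact, hence equal to $\Sigma$, and $\bar D$ is a diffeomorphism.

It follows that the preimage under $D$ of each line $\{x\}\times\R$ is a single integral curve. Since $\tau\circ D$ is strictly increasing along it, $D$ is injective and its image meets the line in an interval. The rays \eqref{eq:ray} show that this interval contains a value in $[\tau_0,\tau_0+\pi]$ and is unbounded above. So we can take $\tau_1=\tau_0+\pi$.
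\end{proof}

\begin{thm}\label{thm:onesided}
Let $(M,g)$ be a causal spacetime of dimension $n\geq3$ satisfying NFOH. Suppose that $\Conf(M,g)$ does not act properly, as is the case if it is essential. Then $S$ is diffeomorphic to $\Sph^{n-1}$, and there is $b\in[-\infty,\infty)$ such that $M_b$ is conformally diffeomorphic to an open subset of $\E$ containing $\Sph^{n-1}\times(0,\infty)$. Under NOH one can take $b=-\infty$.
\end{thm}

\begin{proof}
Take a returning sequence $(\psi_k)$ without convergent subsequences, and $b$ as in Proposition~\ref{prop:flat}. Under NOH, $a=b=-\infty$. By Lemma~\ref{lem:dev}, we may identify $\widetilde M_b$ with an open subset of $\E$, which after a time translation contains $\{\tau>0\}$. The deck group $\Gamma\cong\pi_1(S)$ is finite, because $\widetilde S$ is compact. We only have to show that it is trivial.

By Liouville's theorem, $\Gamma$ is a subgroup of $\Conf^+(\E)$. Its image in $\Ort(2,n)$ is conjugate, by an element of the identity component, to a subgroup of $\Ort(2)\times\Ort(n)$. After changing the developing map, the elements of $\Gamma$ are thus isometries of finite order which preserve the time orientation. So they have the form $(x,\tau)\mapsto(Bx,\tau)$. They act freely on $\widetilde M_b$, which contains a whole level set of $\tau$, and hence they act freely on $\Sph^{n-1}$.

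Assume that $\Gamma$ is not trivial. Then the subspace of $\R^{2,n}$ fixed by $\Gamma$ is exactly $\R^{2,0}$. Choose $b'\geq b$ with $\psi_k(M_{b'})\subset M_{b+1}$ for all $k$, taking $b'=-\infty$ if $b=-\infty$. A lift of $\psi_k$ to $\widetilde M$ normalizes $\Gamma$ and maps $\widetilde M_{b'}$ into $\widetilde M_b$. Its restriction to $\widetilde M_{b'}$ extends to some $\Psi_k\in\Conf(\E)$, which again normalizes $\Gamma$. The matrix of $\Psi_k$ must preserve $\R^{2,0}$, so it lies in $\Ort(2)\times\Ort(n)$.

Thus $\Gamma$ and all the $\Psi_k$ preserve the Riemannian metric $g_\Sph+\df\tau^2$. This metric descends to $M_b$, and the maps $\psi_k:M_{b'}\to M_b$ are isometric embeddings for it. Apply Lemma~\ref{lem:jet} with $U=M_{b'}$. Then $q\in M_b$ and the limit $A$ is a linear isometry, so $(\psi_k)$ has a convergent subsequence. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
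Let $(M,g)$ be a causal spacetime of dimension $n\geq3$ without observer horizons. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Conf^+(M,g)$ is essential;
\item $\Conf(M,g)$ is essential;
\item $\Conf(M,g)$ does not act properly on $M$;
\item $(M,g)$ is conformally diffeomorphic to the Einstein static universe.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii), which implies (iii) by (F2). The flow of \eqref{eq:dil} shows that (iv) implies (i).

Assume (iii). By Theorem~\ref{thm:onesided}, $M$ is simply connected. By Proposition~\ref{prop:flat} and Lemma~\ref{lem:dev} with $b=-\infty$, a developing map $D:M\to\E$ is injective, and $D(M)$ meets each line $\{x\}\times\R$ in an interval which is unbounded above. Now reverse the time orientation of $M$, and apply the same two results to $D$ followed by $\tau\mapsto-\tau$. They show that these intervals are also unbounded below. Hence $D$ is onto.
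\end{proof}

\begin{cor}
Let $n\geq 3$.
\begin{enumerate}[(i)]
\item If $(M,g)$ is causal, satisfies NOH and is not conformal to $\E$, then $\Conf^+(M,g)$ is a semidirect product $L\ltimes N$, with $N$ compact and $L$ trivial, $\Z$ or $\R$.
\item If a Lorentzian manifold, compact or not, has an essential conformal group, and its universal cover is causal and satisfies NOH, then this cover is conformal to $\E$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i), $\Conf^+(M,g)$ is the group of time-orientation preserving isometries of a conformal metric, and such groups split in this way by \cite[Corollary 1.3]{GZ1}. In (ii), if the cover were not conformal to $\E$, it would carry a conformal metric invariant under all its conformal maps. This metric would descend to one invariant under the conformal group of the base.
\end{proof}

In dimension two the conformal group is not a Lie group, and the conjecture holds for an elementary reason.

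\begin{prop}\label{prop:dim2}
Every two-dimensional causal spacetime satisfying NOH is conformal to $\Sph^1\times\R$, whose conformal group is essential.
\end{prop}

\begin{proof}
The splitting of Section~\ref{sec:seq} holds, with $S=\R/\Z$. For $p$ in the universal cover $\R\times\R$, let $u(p)$ and $v(p)$ be the points where the left-moving and the right-moving lightlike curves through $p$ meet $\R\times\{0\}$. The map $(u,v)$ is a local diffeomorphism, and $g$ is conformal to $\df u\,\df v$. It is injective, since curves of different families cross at most once. The deck group acts by $(u,v)\mapsto(u+j,v+j)$, $j\in\Z$. Along future timelike curves, $u$ increases and $v$ decreases.

Suppose that $u$ had a finite supremum $u_1$ on a lightlike curve $\gamma=\{v=v_0\}$. Then $I^-(\gamma)\subset\{u<u_1,\ v>v_0\}$. This set contains no translate of a point of $\gamma$ with $u>u_1-1$, which contradicts NOH. In the same way, $u$ is unbounded below on $\gamma$. So $(u,v)$ is onto $\R^2$, and the quotient is conformal to $\Sph^1\times\R$. The flow of \eqref{eq:dil} is essential also for $n=2$.
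\end{proof}

\subsection{Horizons on one side}
The following example shows that, under the hypotheses of Theorem~\ref{thm:onesided}, the spacetime need not be conformally flat.

\begin{exe}\label{ex:sharp}
For every $n\geq3$ we construct a causal spacetime satisfying NFOH which has an essential conformal flow and is not conformally flat. It is in particular globally hyperbolic, with compact Cauchy hypersurfaces.

Let $o$ and $o'$ be the north and south poles of the slice $\tau=0$ of $\E$, and put
\[
M=\E\setminus\big(J^-(o)\cup J^-(o')\big)=\{\tau>-\min(\chi,\pi-\chi)\}.
\]
The flow $\delta_s$ of \eqref{eq:dil} fixes $o$ and $o'$, so it preserves $M$. On $\{|\tau|+\chi<\pi\}$ we use the usual Minkowski coordinates $(y,y_0)\in\R^{n-1}\times\R$, given by $y_0\pm|y|=\tan\frac{\tau\pm\chi}2$. In these coordinates $g_\E=\Lambda^2(|\df y|^2-\df y_0^2)$ for a positive function $\Lambda$, and $\delta_s$ is multiplication by $e^s$. The cone $P=\{y\neq0,\ |y_0|\leq|y|/2\}$ is contained in $M\cap\{\tau<\pi/2\}$. Its closure in $\E$ is $P\cup\{o,o'\}$, so it is closed in $M$.

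Take a smooth function $\zeta:\R\to[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ near $0$. Define
\[
g=g_\E+\Lambda^2\mu\,\df y_0^2,\qquad \mu=\frac14\,\zeta\Big(\frac{y_0}{|y|}\Big)\Big(2+\frac{y_1}{|y|}\Big)
\]
on $P$, and $g=g_\E$ on $M\setminus P$. Since $0\leq\mu\leq\frac34$, this is a smooth Lorentzian metric on $M$. As $\mu$ is homogeneous of degree zero, $\delta_s$ is conformal for $g$. It is essential, because its fixed point $\chi=0$, $\tau=\pi$ belongs to $M$.

Every $g$-causal curve is $g_\E$-causal. Hence $(M,g)$ is causal, and $\tau\to+\infty$ along every future-inextendible causal curve. Each $p\in M$ is therefore in the chronological past of some point of $\{\tau>\pi/2\}$. As $g=g_\E$ there, $I^+(p)$ contains all points with $\tau$ large enough. This proves NFOH.

Near $\{y_0=0,\ y\neq0\}$, the metric $g$ is conformal to the product $V^{-2}|\df y|^2-\df y_0^2$, where $V=\sqrt{1-\mu}$ depends only on $y/|y|$. Such a product is conformally flat only if its Riemannian factor has constant curvature. The scalar curvature of that factor is
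\[
(n-2)\big(2V\Delta V-(n-1)|\nabla V|^2\big),
\]
with Euclidean Laplacian and gradient. It is homogeneous of degree $-2$. It is also positive on the positive $y_1$-axis, where $\nabla V=0$ and $\Delta V>0$. So it is not constant, and $g$ is not conformally flat.
\end{exe}

\begin{rem}
There is no real-analytic example of this kind. If $g$ is analytic in Theorem~\ref{thm:onesided}, conformal flatness extends from $M_b$ to $M$. Then Lemma~\ref{lem:dev}, with $b=-\infty$, embeds all of $M$ in $\E$.
\end{rem}

\section{Conformal maps in spatially compact conformastationary spacetimes}\label{sec:stat}

We follow the notation of \cite{JLP}. Let $(M,g)$ be a distinguishing spacetime of dimension $n\geq3$, and let $\CTF(M,g)$ be its set of complete timelike conformal fields. Take a future-pointing $K\in\CTF(M,g)$, with flow $\mathcal K$. By \cite{JaSa08}, there is a $K$-conformastationary decomposition $M=S\times\R$, in which $K=\partial_t$, the slices are spacelike, and
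\begin{equation}\label{eq:stat}
g=\Omega\big(h-(\df t-\omega)^2\big).
\end{equation}
Here $\Omega>0$, $h$ now denotes a Riemannian metric on $S$, and $\omega$ is a one-form on $S$ of $h$-norm less than one. The Fermat metric of the decomposition is $F=\sqrt h+\omega$. Its almost isometries are the diffeomorphisms $\varphi$ of $S$ with $\varphi^*F=F+\df f$ for some smooth function $f$ \cite[Proposition 3.2]{JLP}. They form a group $\widetilde\Iso(S,F)$, which contains $\Iso(S,F)$. We write $\Conf_K(M,g)$ for the group of conformal maps preserving $K$, and $\CTF_K(M,g)$ for the orbit of $K$ under $\Conf(M,g)$.

Assume from now on that $S$ is compact. A non-zero vector $v+c\,\partial_t$, with $v\in TS$, is future causal if and only if $c\geq F(v)$. Since $F$ is comparable to a Riemannian norm, $t$ takes all real values along every inextendible causal curve, so the slices are Cauchy. Moreover, $(x,s)\ll(x',s')$ as soon as $s'-s$ exceeds the diameter of $(S,F)$. Thus $(M,g)$ is causal and satisfies NOH.

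\begin{thm}\label{thm:fermat}
Suppose that $S$ is compact and that $(M,g)$ is not conformal to the Einstein static universe. Then there are $K_0\in\CTF(M,g)$ and a $K_0$-conformastationary decomposition $S\times\R$, with Fermat metric $F_0$, in which
\[
\Conf^+(M,g)=\big\{(x,t)\mapsto(\varphi(x),t+c):\ \varphi\in\Iso(S,F_0),\ c\in\R\big\}.
\]
In particular, $\Conf^+(M,g)=\Conf_{K_0}(M,g)\cong\Iso(S,F_0)\times\R$. Moreover, $\widetilde\Iso(S,F_0)=\Iso(S,F_0)$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, $G=\Conf^+(M,g)$ acts properly. Fix $p\in M$. Then $C=\{\psi\in G:p\in\psi(S\times\{0\})\}$ is compact. Since every orbit of $K$ meets $S\times\{0\}$, we have
\begin{equation}\label{eq:CK}
G=C\,\mathcal K.
\end{equation}
Hence the orbit $G\cdot K=C\cdot K$ is a compact subset of the Lie algebra of $G$, which is the space of complete conformal fields. Let $\mathcal V$ be the span of this orbit. It has a basis with bounded $G$-orbits, so the image of $G$ in ${\rm GL}(\mathcal V)$ has compact closure $H$, and $H\cdot K=G\cdot K$. Let $K_0$ be the average of $K$ for the Haar measure of $H$. It is a complete conformal field invariant under $G$. It is future timelike, being an average of future timelike fields. Rescale $g$ so that $g(K_0,K_0)=-1$. Then $G$ acts by isometries.

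The Cauchy hypersurface $S\times\{0\}$ meets each orbit of $K_0$ exactly once. So it gives a $K_0$-conformastationary decomposition, which we write as in \eqref{eq:stat}, now with $\Omega=1$. Each $\psi\in G$ commutes with the flow $\mathcal K_0$ of $K_0$, and therefore
\[
\psi(x,t)=(\varphi(x),t+f(x)).
\]
As $\psi$ preserves $g$ and $\df t-\omega=-g(K_0,\cdot)$, the map $\varphi$ is an isometry of $h$. Consequently, the mean value of $f$ for the volume of $h$ defines a continuous homomorphism $G\to\R$, which is an isomorphism on $\mathcal K_0$. If $N$ is its kernel, then $G=N\times\mathcal K_0$. A function with mean zero has a zero, so $\psi(S\times\{0\})$ meets $S\times\{0\}$ for every $\psi\in N$. By properness, $N$ is compact.

Let $\bar t$ be the average of the functions $t\circ\psi$ over $\psi\in N$. This function is $N$-invariant, it has timelike gradient, and $K_0(\bar t)=1$. We replace the decomposition by the one whose time coordinate is $\bar t$, keep the notation \eqref{eq:stat} for it, and call $F_0$ its Fermat metric. Now $f=0$ for every element of $N$, so $f$ is constant for every element of $G$. Thus $\varphi$ preserves $h$ and $\omega$, and hence $F_0$.

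Conversely, suppose that $\varphi^*F_0=F_0+\df f$. Comparing even and odd parts gives $\varphi^*h=h$ and $\varphi^*\omega=\omega+\df f$. Then $(x,t)\mapsto(\varphi(x),t+f(x))$ preserves $g$ and belongs to $G$. This applies in particular to every isometry of $F_0$, with any constant $f$. It also shows that $f$ is always constant, so that every almost isometry of $F_0$ is an isometry.
\end{proof}

\begin{cor}\label{cor:compact}
Suppose that $S$ is compact. The following are equivalent:
\begin{enumerate}[(i)]
\item $(M,g)$ is not conformal to the Einstein static universe;
\item $\Conf(M,g)/\mathcal K$ is compact;
\item $\CTF_K(M,g)$ is compact;
\item some element of $\CTF(M,g)$ is invariant under $\Conf^+(M,g)$.
\end{enumerate}
\end{cor}

\begin{proof}
The equivalence of (ii) and (iii) is \cite[Corollary 4.13]{JLP}. By \eqref{eq:CK} and Theorem~\ref{thm:fermat}, (i) implies (ii) and (iv). If (ii) holds, then $\Conf(M,g)$ is the product of a compact set and $\mathcal K$, so it acts properly because $\mathcal K$ does. If $K_0$ is as in (iv), then $\Conf^+(M,g)$ preserves $g/|g(K_0,K_0)|$. In both cases (i) follows from Theorem~\ref{thm:main}.
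\end{proof}

\begin{rem}
The compactness of $S$ cannot be omitted in Theorem~\ref{thm:fermat}. In Minkowski spacetime, the dilations form an essential group, and so they preserve no timelike field. We do not classify the essential conformastationary spacetimes with non-compact $S$.
\end{rem}

\end{document}
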